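# Hopf thresholds of pulse solutions for Gierer–Meinhardt type models: uniqueness in arbitrary media, and Ni's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pulse in an activator–inhibitor system loses stability when the reaction time τ of the inhibitor becomes large. We study two open questions about this transition in the singular limit: whether it happens at a single value of τ, and whether the solitary pulse is the last periodic pattern to become unstable (Ni's conjecture). Both answers are affirmative for the classical Gierer–Meinhardt and Gray–Scott models. Uniqueness holds for arbitrary spatially varying coefficients in the slow equation, and also for weakly coupled spots in the plane. For a range of general exponents, we find the exact condition under which the threshold is unique in every medium. We also give exponents for which each statement fails with constant coefficients. The proofs rest on geometric bounds for the slopes of the stable and unstable lines of the slow subsystem.

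## 1 Introduction

The model of Gierer and Meinhardt [7] has long been a test case for the theory of localized patterns. With spatially varying coefficients in the inhibitor equation, it reads

$$
V_t=\varepsilon^2V_{xx}-V+\frac{V^p}{U^q},\qquad
\tau U_t=(d(x)U_x)_x-\mu(x)U+\frac{V^r}{\varepsilon U^s}. \tag{1}
$$

Here $x$ lies in an interval $\Omega$, bounded or not, with Neumann conditions at finite ends. The continuous functions $d,\mu$ lie between positive constants. The exponents satisfy $p>1$, $q,r>0$, $s\ge0$ and

$$\gamma:=\frac{qr}{(p-1)(s+1)}>1 .$$

The classical choice is $(p,q,r,s)=(2,1,2,0)$.

As $\varepsilon\to0$, a pulse at $x_0$ takes the shape of the positive radial solution $w(\xi)$ of $\Delta w-w+w^p=0$ that decays at infinity. We allow $\xi\in\mathbb R^N$, so as to include spots. The 'large' eigenvalues of the pulse solve the nonlocal eigenvalue problem (NLEP)

$$
L\phi-\frac{p-1}{C(\tau\lambda)}\,\frac{\int w^{r-1}\phi}{\int w^r}\,w^p=\lambda\phi,
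\qquad L=\Delta-1+pw^{p-1}, \tag{2}
$$

with radial $\phi\in H^2(\mathbb R^N)$; see [4, 17, 20]. The slow field enters only through the *multiplier* $C$. For (1),

$$
C(z)=\frac{s+M(z)/M(0)}{\gamma(s+1)}, \tag{3}
$$

where $M(z)$ is the difference between the slopes $du'/u$ at $x_0$ of the unstable and stable lines of

$$(du')'=(\mu+z)u. \tag{4}$$

The Gray–Scott and Klausmeier models lead to (2) with $p=r=2$ and $C=\frac12+c_2M$, where $c_2>0$ [1, 9]. We call (2) *stable* if it has no eigenvalue with $\operatorname{Re}\lambda\ge0$, and *unstable* if it has one with $\operatorname{Re}\lambda>0$.

The first question comes from Ward and Wei [17, 18]. For suitable exponents, they showed that there are no unstable eigenvalues for small $\tau$ and two for large $\tau$. Their computations indicate one transversal crossing in between, but they left open whether this is so in general. The same gap occurs for the Gray–Scott model [9]. Uniqueness or transversality is known for special exponents in the shadow limit, where $C$ is affine [8, 13, 18], and the case $p=2r-3$ can be treated explicitly [11]. In the plane, the theorem of Wei and Winter [19] leaves an intermediate range of $\tau$ undecided; this range is explored asymptotically and numerically in [16]. The recent classification [3] of the one-dimensional NLEP does not, to our knowledge, treat multipliers that depend on $\lambda$.

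The second question is Ni's conjecture [12], as formulated in [5, 6]: among spatially periodic pulse patterns, the homoclinic pulse is the last to become unstable. A version for vegetation patterns appears in [2]. For very long wavelengths, the question reduces to the sign of a coefficient [5, 6], and this sign can be unfavourable when the slow equation is nonlinear [5]. For general wavelengths we know only of numerical evidence [6, 14].

Our starting point is an idea of Bastiaansen, Chirilus-Bruckner and Doelman [1]. When the slow subsystem cannot be solved, they confine the slopes of its exponential dichotomy to a sector. They then show that every line in this sector meets a curve determined by the fast field. We apply this idea to the dependence of the slope on the spectral parameter. In any medium, the tangent to $y\mapsto C(iy)$ lies in an explicit sector, and we determine when every direction in that sector crosses the fast curve outwards. Analyticity replaces the smallness assumption of [1]. For Ni's conjecture, we show that a suitable Floquet mode always has a slope that is a *real* multiple of the homoclinic one. This places an eigenvalue on what [1] calls the skeleton.

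**Remark 1 (Scope).** All theorems concern the limit problem (2). Its relation to the spectrum for small $\varepsilon>0$ is the subject of [1, 4, 14, 19, 20] and is not reproved here. We do not consider the small, translational eigenvalues.

Section 2 contains the bounds for the slow and fast fields. Section 3 treats uniqueness of the threshold, and section 4 treats Ni's conjecture. We close with a discussion in section 5.

### 1.1 Assumptions

A *complete Bernstein function* is analytic on $\mathbb C\setminus(-\infty,0]$, is nonnegative on $(0,\infty)$, and maps the upper half-plane into its closure. We use the following assumptions.

- **(A1)** $C$ is a nonconstant complete Bernstein function, analytic at $0$, with $c:=C(0)\in(0,1)$.
- **(A2)** Either $r=2$ and $p<1+4/N$, or $N=1$, $2\le r\le (p+3)/2$ and $p<2r+1$.
- **(A3)** Either $r=p+1$ and $p\le1+4/N$, or $N=1$, $r>(p+3)/2$ and $p\le3$.

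We show below that (3) satisfies (A1) in every medium, with $c=1/\gamma$. Assumptions (A2) and (A3) are alternatives. For $N=1$ and $p\le 3$, they together cover all $r\ge2$.

## 2 Analysis of the slow and fast fields

A dot denotes $y\,d/dy$ for functions of $iy$, and $\omega\,d/d\omega$ for functions of $i\omega$.

### 2.1 Slopes for varying coefficients

**Lemma 1 (The slope function).** *In every medium, $M$ is an unbounded complete Bernstein function, analytic at $0$, with $M(0)>0$.*

*Proof.* Let $z\notin(-\infty,-\inf\mu]$. The form $\int d|u'|^2+(\mu+z)|u|^2$ is coercive on $H^1(\Omega)$ after multiplication by a suitable complex number. So there is a unique $u\in H^1(\Omega)$ with $u(x_0)=1$ that satisfies the boundary conditions and solves (4) on both sides of $x_0$. It depends analytically on $z$, and its two halves span the unstable and stable lines. Integration by parts gives

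$$M(z)=(du')(x_0^-)-(du')(x_0^+)=\int_\Omega d|u'|^2+(\mu+z)|u|^2\,dx .$$

Thus $\operatorname{Im}M$ has the sign of $\operatorname{Im}z$, and $M>0$ for real $z>-\inf\mu$. Since $u(x_0)=1$, the trace inequality shows that $M(z)\to\infty$ as $z\to+\infty$. ∎

**Lemma 2 (Sector bound).** *Assume (A1). Then $\operatorname{Re}C\ge c$ in the closed right half-plane. For $y>0$ we have $\varphi:=\arg(C(iy)-c)\in(0,\pi/2]$, $\dot C\ne0$, and*

$$
2\varphi-\frac\pi2\le\arg\dot C\le\frac\pi2,\qquad
\operatorname{Re}\frac1{C(iy)-c}\ge\frac1{C(\infty)-c}. \tag{5}
$$

*Proof.* By [15, Theorems 6.2 and 7.3], there are $b_0\ge0$ and positive measures $\varrho,\tilde\varrho$ with

$$
C(z)-c=b_0z+\int_{(0,\infty)}\frac{z\,d\varrho(t)}{t+z},\qquad
\frac1{C(z)-c}=\frac1{C(\infty)-c}+\int_{[0,\infty)}\frac{d\tilde\varrho(t)}{t+z}.
$$

These formulas give the two bounds on real parts. If $\varrho=0$, then $\varphi=\arg\dot C=\pi/2$. Otherwise $0<\varphi<\pi/2$ and $\operatorname{Re}\dot C>0$. The second formula shows that $\operatorname{Re}(C(iy)-c)^{-1}$ is nonincreasing. This means $\cos(\arg\dot C-2\varphi)\ge0$, and (5) follows. ∎

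### 2.2 Slopes for constant coefficients

Let $d=\mu=1$ and $k=\sqrt{1+z}$. For pulses at spacing $2\ell$ and perturbations with Floquet angle $\vartheta$, the slope is half the reciprocal of $\sum_je^{ij\vartheta}e^{-2k\ell|j|}/(2k)$. It equals

$$
M_\vartheta(z)=k\Big(\cos^2\frac\vartheta2\,\tanh k\ell+\sin^2\frac\vartheta2\,\coth k\ell\Big). \tag{6}
$$

In (3), the quotient $M(z)/M(0)$ is then replaced by $M_\vartheta(z)/\tanh\ell$ [14, 17]. A pulse at the centre of $[-\ell,\ell]$ corresponds to $\vartheta=0$. A symmetric $K$-pulse pattern on an interval has the modes $\vartheta=\pi j/K$, $0\le j<K$.

**Lemma 3 (Sharper sector).** *The function $M_\vartheta$ is a complete Bernstein function, and $\arg\dot M_\vartheta\ge0$.*

*Proof.* The functions $k\tanh k\ell$ and $k\coth k\ell$ are the slopes for a Neumann and a Dirichlet condition at distance $\ell$. The proof of Lemma 1 therefore gives the first claim.

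For the second, it suffices to show that the derivatives of $\sqrt\zeta\tanh\sqrt\zeta$ and $\sqrt\zeta\coth\sqrt\zeta$ have nonnegative real part for $\operatorname{Re}\zeta\ge0$. These derivatives are bounded and analytic there, so we need only check the imaginary axis.

At $\zeta=ia^2/2$, the two functions have imaginary parts $\frac a2\frac{\sinh a\pm\sin a}{\cosh a\pm\cos a}$. Their $a$-derivatives have the sign of

$$(\sinh a\pm\sin a)(\cosh a\pm\cos a)+2a(1\pm\cosh a\cos a).$$

If $\sinh a\pm\sin a\ge2a$, this is at least $2a(1+\cosh a)(1\pm\cos a)\ge0$. That covers the upper sign for all $a>0$, and the lower sign for $a\ge3\pi/2$. For $a\le3\pi/2$ we have $\cosh a\cos a\le1$, which covers the remaining case. ∎

### 2.3 The spectral measure of the fast field

On radial functions, $L$ has one simple positive eigenvalue $\sigma_0$, with a positive eigenfunction. The rest of its spectrum is negative and bounded away from $0$ [10, 20]. Moreover,

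$$Lw=(p-1)w^p,\qquad L\Big(\frac w{p-1}+\frac12\xi\cdot\nabla w\Big)=w. \tag{7}$$

Testing (2) with the positive eigenfunction shows that $\sigma_0$ is never an eigenvalue of (2). Hence the eigenvalues with $\operatorname{Re}\lambda\ge0$ are the roots of

$$
C(\tau\lambda)=F(\lambda):=(p-1)\frac{\int w^{r-1}(L-\lambda)^{-1}w^p}{\int w^r}
=\int\frac{\sigma\,d\nu(\sigma)}{\sigma-\lambda}. \tag{8}
$$

We count them with their multiplicity as roots. Here $d\nu=\langle w^{r-1},dE\,w\rangle/\int w^r$, where $E$ is the spectral resolution of $L$. This signed measure has mass $1$, and $\alpha:=\nu(\{\sigma_0\})>0$. Thus $F(0)=1$, and $F\to0$ at infinity in the closed right half-plane.

Write $m_j=\int\sigma^jd\nu$. By (7),

$$m_1>0,\qquad m_{-1}=\frac1{p-1}-\frac N{2r}.$$

**Lemma 4 (Signs and moments).**

1. *Under (A2), $\nu$ is a probability measure and $m_{-1}>0$. If also $N=1$, then $m_2\le\frac32m_1^2$.*
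2. *Under (A3), $\nu\le0$ on $(-\infty,0)$ and $m_{-2}\ge0$.*

*Proof.* For $r=2$ the measure is positive; call it $\tilde\nu$. For $r=p+1$, (7) gives $d\nu=\sigma\,d\tilde\nu/\tilde m_1$, and so $m_{-2}=\tilde m_{-1}/\tilde m_1$. Together with the formula for $m_{-1}$, this leaves only the claims for $N=1$.

*Sign of $\nu$.* Put $n=2/(p-1)$, $S=\operatorname{sech}$ and $I_j=\int S^j$. After rescaling $\xi$, we have $w\propto S^n$ and $n^2L=\mathcal H-n^2$, where $\mathcal H=\partial^2+(n+1)(n+2)S^2$. Direct computation gives the classical recursions

$$
\mathcal HS^j=j^2S^j+[(n+1)(n+2)-j(j+1)]S^{j+2},\qquad I_{j+2}=\frac j{j+1}I_j. \tag{9}
$$

So the functions $e_j=S^j/I_j$ satisfy

$$(1-\mathcal H/j^2)e_j=\beta_je_{j+2},\qquad \beta_j=1-\frac{(n+1)(n+2)}{j(j+1)}.$$

Let $P=E((-\infty,0))$. For $j\ge n$, the operator $1-\mathcal H/j^2$ is positive and invertible on the range of $P$. We iterate the recursion and use that $e_j\to\delta_0$ in $H^{-1}(\mathbb R)$ as $j\to\infty$. This gives

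$$Pe_j=\pi_j(\mathcal H)P\delta_0,\qquad \pi_j(h)=\prod_{i\ge0}\frac{\beta_{j+2i}}{1-h/(j+2i)^2}.$$

The limit is justified because, on the relevant spectrum, the partial products converge pointwise and are uniformly $O((1+|h|)^{-1})$.

The function $\pi_j$ has the sign of $j-n-1$. On the negative axis, $\nu$ is $\pi_{n(r-1)}\pi_n$ times a positive measure. It therefore has the sign of $n+1-n(r-1)$, which is the sign of $(p+3)/2-r$.

*Second moment.* Put $\kappa=nr$. From (9),

$$
m_1=\frac{2(n+1)\kappa}{n^2(\kappa+1)},\qquad
\frac{m_2}{m_1^2}=\frac{\kappa+1}{\kappa(\kappa+3)}\cdot\frac{n\kappa+4n+2}{n+1}. \tag{10}
$$

For fixed $\kappa$, the last factor increases with $n$, and it equals $\kappa+2$ at $n=\kappa/2$. Under (A2) we have $n\le\kappa/2$ and $\kappa>1$. Hence $m_2/m_1^2\le1+2/(\kappa^2+3\kappa)\le3/2$.

*Sign of $m_{-2}$.* Let $p\le3$ and $r>(p+3)/2$, so that $n\ge1$. The Pöschl–Teller operator $\mathcal H$ has ground state $S^{n+1}$ with eigenvalue $(n+1)^2$. The rest of its even spectrum lies in $(-\infty,(n-1)^2]$.

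Measure $\sigma$ in units of $n^{-2}$. Then $\sigma_0=2n+1$, $m_{-1}=(1-1/\kappa)/(2n)$, and

$$m_{-2}\ge\frac\alpha{\sigma_0^2}-\frac{m_{-1}-\alpha/\sigma_0}{2n-1}.$$

The right side is nonnegative if $\alpha\ge\frac{(2n+1)^2}{8n^2}(1-\frac1\kappa)$. Log-convexity of $I_j$ and (9) give

$$\alpha=\frac{I_{\kappa+1}I_{2n+1}}{I_\kappa I_{2n+2}}\ge\sqrt{1-\frac1\kappa}\,\sqrt{\frac{2n+2}{2n+1}} .$$

For $1\le n\le5/4$, the last root exceeds $9/8\ge(2n+1)^2/(8n^2)$. For $n\ge5/4$, we have $(2n+1)^2/(8n^2)<1$. The required bound on $\alpha$ holds in both cases. ∎

We now define the critical exponent

$$
\gamma_*:=\frac{m_{-2}}{m_{-2}-m_{-1}^2}\in(1,\infty]\quad\text{under (A2)},\qquad
\gamma_*:=\infty\quad\text{under (A3)}. \tag{11}
$$

### 2.4 The fast curve

For $\omega>0$, write $F(i\omega)=F_R+iF_I$ and $\varphi_c=\arg(F(i\omega)-c)$.

**Proposition 1 (Direction of the fast curve).** *Assume (A2) or (A3). Then $F_I>0$, and $F<0$ on $(\sigma_0,\infty)$. Wherever $F_R>0$ we have $\dot F_R<0$, so that $\Theta:=\arg\dot F\in(\pi/2,3\pi/2)$. Moreover:*

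1. *If $c>0$, $c\ge1/\gamma_*$ and $F_R\ge c$, then $\Theta<2\varphi_c+\pi/2$.*
2. *If $N=1$, (A2) holds and $F_R\ge c\ge1/2$, then $\Theta<\max\{2\varphi_c+\pi/2,\ \pi\}$.*
3. *If $N=1$, (A2) holds, $c\ge0$ and $\varphi_c<\pi/4$, then $\dot\varphi_c>\frac14\sin4\varphi_c$.*

*Proof.* Once $\dot F_R<0$ is known, parts 1 and 2 are immediate when $F_R=c$. When $F_R>c$, the inequality $\Theta<2\varphi_c+\pi/2$ says exactly that $\operatorname{Re}(F-c)^{-1}$ has negative derivative.

*The case (A3).* Here $\sigma\,d\nu\ge0$. So $F$ maps the upper half-plane into itself, exceeds $1$ on $(0,\sigma_0)$, and is negative on $(\sigma_0,\infty)$. Put

$$\theta=\frac{\sigma_0^2}{\sigma_0^2+\omega^2},\qquad T=\frac{\sigma^2}{\sigma_0^2},\qquad D=\theta T+1-\theta\ge T^\theta .$$

With integrals taken over $\sigma<0$,

$$
\frac{F_R}\theta=\alpha-\int\frac TD\,d|\nu|,\qquad
\frac{dF_R}{d\theta}=\alpha-\int\frac T{D^2}\,d|\nu|,\qquad
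\sigma_0^2m_{-2}=\alpha-\int\frac{d|\nu|}T .
$$

For $a=(2-2\theta)/(2-\theta)\in(0,1)$, the AM–GM inequality and $D\ge T^\theta$ give

$$aT/D+(1-a)/T\ge T^{2a-1}D^{-a}\ge T/D^2 .$$

Hence $dF_R/d\theta\ge aF_R/\theta+(1-a)\sigma_0^2m_{-2}$. This is positive when $F_R>0$, so $\dot F_R<0$ there.

Next, $1-1/F$ is a complete Bernstein function. Therefore $\operatorname{Re}(1/F)$ is nonincreasing in $\omega$, and $\Theta\le2\varphi_0+\pi/2<2\varphi_c+\pi/2$.

*A representation under (A2).* Now $F_R=\int\sigma^2(\sigma^2+\omega^2)^{-1}d\nu$ has negative derivative. Write $F=1+\lambda Q$, where $Q=\int(\sigma-\lambda)^{-1}d\nu$.

Since $m_{-1}>0$, the function $Q$ is positive on $[0,\sigma_0)$, and it is negative on $(\sigma_0,\infty)$. So $-1/Q$ is analytic near $[0,\infty)$ and preserves the upper half-plane. Its Nevanlinna representation and its expansion at infinity yield

$$
J:=\frac1{1-F}=1-\frac{m_1}\lambda-\int_{(0,\infty)}\frac{d\Sigma(t)}{\lambda(t+\lambda)},
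$$

where $\Sigma\ge0$ has mass $m_2-m_1^2$. On $(\sigma_0,\infty)$ we have $0<J<1$, so $F<0$ there.

Put $\rho=t/\omega$ and $d\eta=d\Sigma/(t^2+\omega^2)$. Then $J(i\omega)=X+iY$, where

$$X=1+Z,\quad Z=\int d\eta,\qquad Y=Y_0+Y_1,\quad Y_0=\frac{m_1}\omega,\quad Y_1=\int\rho\,d\eta .$$

In particular $F_I=Y/(X^2+Y^2)>0$. Differentiation gives

$$
\dot X=-2b,\qquad \dot Y=-Y-2a,\qquad
a:=\int\frac{\rho\,d\eta}{1+\rho^2},\quad b:=\int\frac{d\eta}{1+\rho^2}. \tag{12}
$$

Expansion at $\lambda=0$ gives

$$X(0^+)=\frac{m_{-2}}{m_{-1}^2}=\frac1{1-1/\gamma_*}. \tag{13}$$

If $N=1$, the bound $m_2\le\frac32m_1^2$ reads $\int(1+\rho^2)d\eta\le Y_0^2/2$. By Cauchy–Schwarz it follows that

$$Y_0^2\ge2Z,\qquad Y_1\le Y_0\sqrt{Z/2}. \tag{14}$$

*Part 1.* Put $J_c=1/(1-c)$, and suppose that $W:=J_c-X>0$. Then

$$\operatorname{Re}\frac1{F-c}=J_c-\frac{J_c^2}{W+Y^2/W}.$$

So $F_R>c$ means $Y^2/W>X$. By (12), the dot derivative of $W+Y^2/W$ is at most $2b-2Y^2/W$. This is negative because $b<X$. We have shown that

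$$X<J_c\ \text{ and }\ F_R\ge c\quad\Longrightarrow\quad\Theta<2\varphi_c+\pi/2. \tag{15}$$

If $\Sigma\ne0$, then $X<X(0^+)\le J_c$ by (13). If $\Sigma=0$, then $X=1<J_c$. This proves part 1.

*Part 2.* By (15), we may assume $X\ge J_c\ge2$. We show that $1/F_I=Y+X^2/Y$ has negative derivative, which gives $\Theta<\pi$. With $h=Y/X$, we need

$$(1-h^2)(Y+2a)<4hb .$$

This is clear for $h\ge1$, so let $h<1$. Since $Z\ge1$, (14) gives $Y_0\ge1$, and hence $a\le Y_1\le Y-1\le hZ$. Using $1/(1+\rho^2)\ge1-\rho/2$, we obtain

$$4hb\ge hZ(4-2h),\qquad Y+2a\le3hZ+3h-2 .$$

For $h\le2/3$, the claim follows from $3(1-h^2)<4-2h$. For $h>2/3$, it follows from $Y+2a\le4hZ$ and $4(1-h^2)<4-2h$.

*Part 3.* With $T_c=\cot\varphi_c>1$, the claim is

$$1+\dot T_c/T_c<2/(1+T_c^2).$$

We have $T_c=T_0(1-c/F_R)$, and the second factor is at most $1$ and nonincreasing. It therefore suffices to treat $T=T_0=Y+XZ/Y>1$. Since $T/(1+T^2)\ge1/(2T)$, it is enough to prove

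$$\Xi:=\tfrac12Y^2(T+\dot T)<\frac{Y^2}{2T}. \tag{16}$$

By (12), $\Xi=XZ(Y+a)-aY^2-(2Z+1)bY$. With $v=Y-Z\rho$, this can be rewritten as

$$\Xi=ZY_1-Z^2Y_0+\int\frac\rho{1+\rho^2}(\rho v-v^2)\,d\eta .$$

To check the identity, expand the integrand and use $\int\frac{\rho^2}{1+\rho^2}d\eta=Z-b$ and $\int\frac{\rho^3}{1+\rho^2}d\eta=Y_1-a$.

Since $\rho v-v^2\le\rho^2/4$, (14) gives

$$\Xi\le Y_0\Big[(Z+\tfrac14)\sqrt{Z/2}-Z^2\Big].$$

For $Z\ge1$ the bracket is negative, and (16) holds. For $Z<1$, the bound $Z^{3/2}/\sqrt2-Z^2\le27/1024$ shows that the bracket is less than $27/1024+1/\sqrt{32}<1/4$. In that case also $XZ\le2Z\le Y^2$, so $Y^2/(2T)\ge Y_0/4$. This proves (16). ∎

## 3 Linear stability analysis

**Definition 1 (Single Hopf threshold).** Problem (2) has a *single Hopf threshold* if there are $0<\tau_H<\tau_c$ with the following properties.

- It is stable for $0\le\tau<\tau_H$.
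- At $\tau_H$, one simple pair $\pm i\omega_H$ crosses the imaginary axis, with $\operatorname{Re}\,d\lambda/d\tau>0$.
- For every $\tau>\tau_H$, there are exactly two eigenvalues in the closed right half-plane, and both have positive real part. They are nonreal for $\tau<\tau_c$ and real for $\tau\ge\tau_c$.

**Theorem 1 (Uniqueness in every medium).** *Assume (A1), one of (A2) and (A3), and $C(0)\ge1/\gamma_*$. If $C(\infty)>1$, then (2) has a single Hopf threshold. If $C(\infty)\le1$, then (2) is stable for all $\tau\ge0$.*

*In particular, if $\gamma\le\gamma_*$, the multiplier (3) gives a single Hopf threshold for all $\Omega$, $d$, $\mu$ and $x_0$.*

**Corollary 1 (Classical models).** *For $N=1$ and $p=r=2$,*

$$\gamma_*=\frac{4\pi^2+120}{4\pi^2-15}\approx6.52 .$$

*In every medium, the classical Gierer–Meinhardt pulse has a single Hopf threshold. So does every Gray–Scott pulse with $C(0)<1$.*

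**Corollary 2 (Spots in the plane).** *For $N=2$ and $p=r=2$, we have $\gamma_*\ge16/7$. Consider the multiplier of the synchronous mode of weakly coupled spots [19],*

$$C(z)=\frac{(1+R)(1+z)}{2\,(1+R(1+z))},\qquad R>0 .$$

*It gives a single Hopf threshold if $R<1$, and stability for all $\tau\ge0$ if $R\ge1$.*

We say that a pulse *restabilizes* if there are $\tau_1<\tau_2<\tau_3<\tau_4$ at which it is, in turn, stable, unstable, stable and unstable.

**Theorem 2 (Sharpness of $\gamma_*$).** *Let $N=1$, assume (A2), and let $\gamma>\gamma_*$. Then there is a smooth, even, positive $d$ on $\Omega=[-1,1]$ such that, with $\mu=1$, the pulse at $x_0=0$ restabilizes.*

**Theorem 3 (Constant coefficients).** *Let $N=1$ and $d=\mu=1$.*

1. *Assume (A2) and $\gamma\le2$. For every $\ell$, each mode (6) with $C(0)<1$ has a single Hopf threshold.*
2. *For the exponents $(3,q,2,0)$ with $q$ sufficiently large, there is $\ell>0$ such that the pulse at the centre of $[-\ell,\ell]$ restabilizes.*

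**Remark 2.** For constant coefficients, Theorems 1 and 3 cover the commonly used exponents $(2,1,2,0)$, $(2,1,3,0)$, $(3,2,2,0)$, $(3,2,3,1)$ and $(4,2,2,0)$. For $p=3$, $r=2$, one finds $\gamma_*=(\pi^2+12)/(\pi^2+3)<2$. So the threshold for $(3,2,2,0)$ is unique on every uniform interval, but not in every medium.

### 3.1 Counting eigenvalues

By Proposition 1, the part of the curve $F(i\omega)$ with $F_R>0$ is a graph $\Gamma$ over $(0,1)$. The next lemma is a form of the winding number argument of Ward and Wei [17].

**Lemma 5 (Stability criterion).** *Assume (A1) and one of (A2) and (A3). There is an increasing bijection $\tau\mapsto y(\tau)$ from $[0,\infty)$ onto $\{y\ge0:\operatorname{Re}C(iy)<1\}$ with the following properties.*

- *If $C(iy(\tau))$ lies below $\Gamma$, then (2) is stable.*
- *If it lies above $\Gamma$, there are exactly two unstable eigenvalues and no imaginary ones.*
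- *If it lies on $\Gamma$, there is exactly one pair of imaginary eigenvalues.*

*Proof.* Put $g(\lambda)=C(\tau\lambda)-F(\lambda)$. The function $\operatorname{Re}g(i\omega)$ starts at $c-1<0$, increases strictly while $F_R>0$, and is positive afterwards. So it has exactly one zero $\omega>0$. Put $y=\tau\omega$.

Conversely, $y$ determines $\omega$ through $F_R(\omega)=\operatorname{Re}C(iy)$. This $\omega$ is nonincreasing in $y$, so $\tau=y/\omega$ is strictly increasing.

The function $g$ has one simple pole in the right half-plane, and $\operatorname{Re}g>0$ on large semicircles. If $g(i\omega)\ne0$, the winding number of $g$ along the boundary of a large half-disc is therefore the sign of $\operatorname{Im}g(i\omega)$. Accordingly, $g$ has $1\pm1$ zeros in the half-disc. ∎

**Lemma 6 (Outward crossings).** *In the setting of Lemma 5, let $C(\infty)>1$. Suppose that*

$$0<\Theta-\arg\dot C<\pi\qquad\text{whenever } C(iy)=F(i\omega),\ \ y,\omega>0. \tag{17}$$

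*Then (2) has a single Hopf threshold.*

*Proof.* At a root $\lambda=i\omega$, put $B=\dot F/\dot C$. By (17), $\operatorname{Im}B>0$. Since $\lambda g'(\lambda)=\dot C(1-B)\neq0$, the root is simple, and

$$\tau\operatorname{Re}\frac{d\lambda}{d\tau}=\operatorname{Re}\frac{i\omega}{B-1}=\frac{\omega\operatorname{Im}B}{|B-1|^2}>0 .$$

So the values of $\tau$ with imaginary roots are isolated, and the number of unstable roots increases by two at each of them. By Lemma 5, this number is $0$ at $\tau=0$ and never exceeds $2$. Hence there is at most one such value.

Since $C(\infty)>F(0)$, there is a least $\tau_c$ for which $g\ge0$ somewhere in $(0,\sigma_0)$. The function $g$ is negative near both ends of this interval and increases with $\tau$. So it has two roots there for $\tau\ge\tau_c$, and none for $\tau<\tau_c$. It has no root in $(\sigma_0,\infty)$, where $F<0$. It follows that a crossing occurs at some $\tau_H<\tau_c$. ∎

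### 3.2 Uniqueness (Proof of Theorem 1 and Theorem 3, part 1)

At an intersection $C(iy)=F(i\omega)$, we have $F_R\ge c$ and $\varphi=\varphi_c$. Lemma 2 and part 1 of Proposition 1 give

$$2\varphi-\frac\pi2\le\arg\dot C\le\frac\pi2<\Theta<2\varphi+\frac\pi2 .$$

This is (17), so Lemma 6 applies when $C(\infty)>1$.

Now let $C(\infty)\le1$. By Proposition 1, $\operatorname{Re}(F-c)^{-1}$ decreases strictly from $1/(1-c)$ as long as $F_R\ge c$. By (5), $\operatorname{Re}(C-c)^{-1}\ge1/(1-c)$. So the curve $C(iy)$ starts below $\Gamma$ and never meets it, and Lemma 5 gives stability for all $\tau$. This proves Theorem 1.

For part 1 of Theorem 3, note that $M_\vartheta(0)\ge\tanh\ell$, so $c\ge1/\gamma\ge1/2$. Lemmas 2 and 3 give $\arg\dot C\ge\max\{2\varphi-\pi/2,\,0\}$. Part 2 of Proposition 1 then yields (17). ∎

### 3.3 The value of $\gamma_*$ (Proof of Corollaries 1 and 2)

For $p=r=2$, (7) gives $m_{-2}=\|w+\frac12\xi\cdot\nabla w\|^2/\|w\|^2$.

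If $N=1$, then $w=\frac32\operatorname{sech}^2(\xi/2)$, $\int w^2=6$ and $\int\xi^2w'^2=2\pi^2/5$. Hence $m_{-1}=3/4$ and $m_{-2}=1/2+\pi^2/60$, which gives the stated $\gamma_*$. Both models have $C(0)\ge1/2$, so Theorem 1 applies.

If $N=2$, put

$$A_0=\int w^2,\quad A_1=\int|\xi|^2|\nabla w|^2,\quad A_2=\int|\xi|^2w^2,\quad A_3=\int|\xi|^2w^3 .$$

Then $m_{-1}=1/2$ and $m_{-2}=A_1/(4A_0)$. Testing the equation for $w$ with $|\xi|^2w$ and with $|\xi|^2\xi\cdot\nabla w$ gives

$$A_1+A_2=2A_0+A_3,\qquad A_1=2A_2-\tfrac43A_3 .$$

Thus $3A_1=4A_0+\frac23A_3$.

The kernel element $\partial_1w$ has one sign on $\xi_1>0$. So $L\le0$ on functions that are odd in $\xi_1$, and

$$0\ge\langle\xi_1w,L(\xi_1w)\rangle=\tfrac12A_3-A_0 .$$

It follows that $m_{-2}\le4/9$ and $\gamma_*\ge16/7$. The multiplier in Corollary 2 satisfies (A1), with $C(0)=1/2$ and $C(\infty)=(1+R)/(2R)$. Theorem 1 now applies. ∎

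### 3.4 Restabilization (Proof of Theorem 2 and Theorem 3, part 2)

The pulse is stable at $\tau=0$. It is unstable for large $\tau$, since $C$ is unbounded and (8) then has a positive root. By Lemma 5, it suffices to find $y_1<y_2$ with $C(iy_1)$ above $\Gamma$ and $C(iy_2)$ below $\Gamma$. This property persists under small changes of these two values.

*Proof of Theorem 2.* The open disc with diameter $[c,1]$ is $\{\zeta:\operatorname{Re}(1-\zeta)^{-1}>1/(1-c)\}$. Since $\gamma>\gamma_*$, (13) shows that it contains a point of $\Gamma$. The same is true of the disc with diameter $[c,c']$, for some $c'<1$. So the upper semicircle from $c$ to $c'$ passes above $\Gamma$, and it lies below $\Gamma$ again near $c'$.

If $1/M$ is proportional to $R+1/(1+z)$, then (3) is a real Möbius map with $C(\infty)=c+1/(R\gamma(s+1))$. Choose $R>0$ so that $C(\infty)=c'$. Then $C(iy)$ traces this semicircle.

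It remains to approximate this $M$ by a medium. Take smooth, even, positive $d_j$ such that $dx/d_j\to R\delta_0$ weakly as measures on $[0,1]$. Let $u_j$ solve (4) with $u_j(1)=1$ and $u_j'(1)=0$, and put $P_j=-d_ju_j'$. Then

$$u_j(x)=1+\int_x^1\frac{P_j}{d_j},\qquad P_j(x)=(1+z)\int_x^1u_j .$$

For fixed $z$, these functions are uniformly bounded by Gronwall's inequality. Hence $u_j\to1$ on $(0,1]$, $P_j\to(1+z)(1-x)$ uniformly, and $u_j(0)\to1+R(1+z)$. Therefore

$$\frac2{M_j(z)}=\frac{u_j(0)}{P_j(0)}\to R+\frac1{1+z}.$$

Applying this at $z=0,iy_1,iy_2$ proves the theorem for large $j$. ∎

*Proof of Theorem 3, part 2.* Here $\gamma=q$ and $n=1$. From (9),

$$m_1=\tfrac83,\qquad m_2=\tfrac{128}{15},\qquad m_3=\tfrac{512}{21},\qquad m_4=\tfrac{8192}{105}.$$

As $\omega\to\infty$,

$$F_R=m_2\omega^{-2}-m_4\omega^{-4}+O(\omega^{-6}),\qquad F_I=m_1\omega^{-1}-m_3\omega^{-3}+O(\omega^{-5}).$$

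So near the origin, the points $u+iv$ of $\Gamma$ satisfy

$$u=\tfrac65v^2\big(1+\tfrac97v^2+O(v^4)\big). \tag{18}$$

Fix $A>0$ and put $\ell=\sqrt{A/q}$. As $q\to\infty$,

$$C(\zeta/\ell^2)\to C_A(\zeta):=\frac{\sqrt\zeta\tanh\sqrt\zeta}A
=\frac1A\Big(\zeta-\frac{\zeta^2}3+\frac{2\zeta^3}{15}-\frac{17\zeta^4}{315}+\dots\Big).$$

For small $y$, the points $C_A(iy)=u+iv$ therefore satisfy

$$u=\tfrac A3v^2\big(1+\tfrac{11A^2}{105}v^2+O(v^4)\big). \tag{19}$$

At $A=18/5$, the leading terms of (18) and (19) agree, and $11A^2/105=1188/875>9/7$. So $C_A(iy_2)$ lies below $\Gamma$ for some small $y_2$.

Decrease $A$ slightly, keeping this property. The leading coefficient in (19) is now smaller than $6/5$, so $C_A(iy_1)$ lies above $\Gamma$ for some $y_1<y_2$. For large $q$, the same two statements hold for $C(iy_1/\ell^2)$ and $C(iy_2/\ell^2)$. ∎

## 4 The effect of the wavelength: Ni's conjecture

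Let $N=1$ and $d=\mu=1$. The homoclinic pulse and the pattern of period $2\ell$ have multipliers

$$C_\infty=c_1+c_2k,\qquad C_\vartheta=c_1+c_2\Lambda M_\vartheta\quad(0\le\vartheta\le\pi), \tag{20}$$

with $c_1\ge0$, $c_2>0$ and $c_1+c_2<1$. A periodic pattern is stable if all its modes are stable, and unstable if one of them is unstable.

For the Gierer–Meinhardt model, $c_2=1/(\gamma(s+1))$, $c_1=sc_2$ and $\Lambda=\coth\ell$.

For the Gray–Scott model in the low feed-rate regime [9], the value $U_\ell$ of the slow component at a pulse solves $U_\ell(1-U_\ell)=\delta\coth\ell$, with a parameter $0<\delta<1/4$. Let $U_\infty<1/2$ be the smaller homoclinic root. Then

$$c_1=\tfrac12,\qquad c_2=\frac{U_\infty^2}{2\delta},\qquad \Lambda=\Big(\frac{U_\ell}{U_\infty}\Big)^2 .$$

Since $U_\ell>U_\infty$, the equation for $U_\ell$ gives $U_\ell>U_\infty\coth\ell$. So $\Lambda\ge\coth\ell$ in both models.

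**Theorem 4 (Ni's conjecture).** *Assume (A2). Then the homoclinic pulse has a single Hopf threshold $\tau_\infty$. For every $\tau\ge\tau_\infty$, every $\ell>0$ and every $\Lambda\ge\coth\ell$, the periodic pattern is unstable.*

The theorem places no restriction on $\gamma$. For $\tau<\tau_\infty$, all sufficiently long patterns on the branch through the homoclinic pulse are stable, because $\Lambda M_\vartheta/k\to1$ uniformly on the closed right half-plane. So $\tau_\infty$ is the supremum of the values of $\tau$ that admit a stable periodic pattern, and no finite wavelength attains it.

**Theorem 5 (Failure for other exponents).** *Take the exponents $(5,q,6,0)$ with $q>2/3$ sufficiently close to $2/3$. The homoclinic pulse has a single Hopf threshold $\tau_\infty$. For every sufficiently large $\ell$, the periodic pattern is stable at some $\tau>\tau_\infty$.*

Both proofs use the function

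$$\Phi(\lambda)=\frac{F(\lambda)-c_1}{c_2k},\qquad k=\sqrt{1+\tau\lambda}.$$

Homoclinic eigenvalues solve $\Phi=1$, and periodic eigenvalues solve $\Phi=\Lambda M_\vartheta/k$.

Write $\varphi=\varphi_{c_1}$. If $\omega>0$ and $\Phi(i\omega)>0$, then $\varphi=\frac12\arctan\tau\omega\in(0,\pi/4)$. Differentiating $\arg\Phi$ at such a point gives

$$
\frac{\omega\operatorname{Re}\Phi'(i\omega)}{\Phi(i\omega)}
=\dot\varphi-\frac{\sin4\varphi}4
=\frac{\sin4\varphi}4\;\omega\frac d{d\omega}\log\frac{\tan2\varphi}\omega . \tag{21}
$$

The second equality holds wherever $0<\varphi<\pi/4$.

### 4.1 Eigenvalues on the skeleton (Proof of Theorem 4)

*Step 1: the homoclinic pulse.* At an intersection $C_\infty(iy)=F(i\omega)$, we have $\varphi<\pi/4$ and $\arg\dot C_\infty=\pi/2-\varphi$. Part 3 of Proposition 1 gives $\dot\varphi>0$, that is, $\Theta<\pi+\varphi$. Hence (17) holds, and Lemma 6 provides $\tau_\infty$.

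Since $\dot\varphi>0$ whenever $\varphi<\pi/4$, we have $\varphi<\pi/4$ on all of $(0,\omega_H]$. By Proposition 1 and (21), $\tan(2\varphi)/\omega$ increases strictly there. Therefore

$$\tau_\infty=\frac{\tan2\varphi(\omega_H)}{\omega_H}>\frac{2m_{-1}}{1-c_1}.$$

For $\tau\ge\tau_\infty$ it follows that

$$\frac{\Phi'(0)}{\Phi(0)}=\frac{m_{-1}}{1-c_1}-\frac\tau2<0. \tag{22}$$

*Step 2: a path of roots.* Fix $\tau\ge\tau_\infty$ and consider $\Phi(\lambda)=\beta$ for real $\beta\ge1$. At $\beta=1$ there are two roots in the closed right half-plane, counted with multiplicity. We continue them as continuous functions of $\beta$. In that half-plane they stay bounded, because $\Phi\to0$ at infinity, and they do not reach the pole $\sigma_0$ for finite $\beta$.

By Proposition 1 and (21), every nonzero imaginary root is simple and satisfies

$$\operatorname{Re}\frac{d\lambda}{d\beta}=\operatorname{Re}\frac1{\Phi'}>0 .$$

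So a root can leave the half-plane only through $\lambda=0$, at $\beta=\Phi(0)$. By (22), at most one of the two does so. We obtain a continuous path $\lambda(\beta)$, $\beta\ge1$, with

$$\Phi(\lambda(\beta))=\beta,\qquad \operatorname{Re}\lambda(\beta)>0\ \text{ for }\beta>1 .$$

*Step 3: the Floquet angle.* Given $\lambda$ with $\operatorname{Re}\lambda\ge0$, put $t=\tanh k\ell$ and choose $\vartheta$ with $\tan(\vartheta/2)=|t|$. Then (6) and the addition formula for $\tanh$ give

$$\frac{M_\vartheta}k=\frac{t+|t|^2/t}{1+|t|^2}=\frac{t+\bar t}{1+t\bar t}=\tanh(2\ell\operatorname{Re}k).$$

So $\lambda$ is an eigenvalue of the periodic pattern as soon as

$$\Phi(\lambda)=\Psi(\lambda):=\Lambda\tanh(2\ell\operatorname{Re}k).$$

Because $\operatorname{Re}k\ge1$ and $\Lambda\ge\coth\ell$, we have $1<\Psi<\Lambda$. The continuous function $\beta-\Psi(\lambda(\beta))$ is therefore negative at $\beta=1$ and positive at $\beta=\Lambda$. At a zero of this function, $\lambda(\beta)$ is an eigenvalue with positive real part. ∎

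### 4.2 Patterns that outlast the pulse (Proof of Theorem 5)

Assumption (A3) holds, so Theorem 1 provides $\tau_\infty$. Here $c_1=0$ and $\gamma=3q/2$. Since $F_R(\omega_H)\ge1/\gamma$, we have $\omega_H\to0$ as $q\downarrow2/3$.

Let $\tilde\nu$ be the measure for $p=5$, $r=2$. It has $\tilde m_{-1}=0$, and by (10) it has mean $6$ and variance $18$. The Cauchy–Schwarz inequality gives

$$1=\Big(\int\frac{\sigma-6}\sigma\,d\tilde\nu\Big)^2\le18\,\tilde m_{-2}.$$

Since $d\nu=\sigma\,d\tilde\nu/6$, we find $m_{-1}=1/6$, $m_{-2}=0$ and $m_{-3}\ge1/108>m_{-1}^3$. The Taylor series $F=\sum_{j\ge0}m_{-j}\lambda^j$ then yields

$$\frac{\tan2\varphi}\omega=2m_{-1}+2(m_{-1}^3-m_{-3})\,\omega^2+O(\omega^4).$$

This analytic function has negative derivative for small $\omega>0$. By (21), $\operatorname{Re}\Phi'(i\omega_H)<0$ at $\tau=\tau_\infty$, provided that $q$ is close to $2/3$.

Fix such a $q$, put $\tau=\tau_\infty$, and let $\ell\to\infty$. We have $\Lambda M_\vartheta/k\to1$ uniformly in $\vartheta$ and in $\operatorname{Re}\lambda\ge0$. So any periodic eigenvalue in the closed right half-plane tends to $\pm i\omega_H$.

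Near these two points, $\operatorname{Re}k$ is bounded below by a constant greater than $1$. Hence, uniformly in $\vartheta$,

$$\Lambda M_\vartheta/k=1+2e^{-2\ell}+o(e^{-2\ell}).$$

Every root near $i\omega_H$ therefore satisfies

$$\lambda=i\omega_H+\frac{2e^{-2\ell}}{\Phi'(i\omega_H)}+o(e^{-2\ell}),$$

and has negative real part for large $\ell$. The same holds near $-i\omega_H$ by conjugation. So the periodic pattern is stable at $\tau_\infty$. Since $\vartheta$ ranges over a compact set, it remains stable for slightly larger $\tau$. ∎

## 5 Discussion

We studied the oscillatory instability of pulses by comparing two curves in the complex plane, one from the slow field and one from the fast field. As in [1], the slow problem did not have to be solved. A sector bound was enough, and Theorem 2 shows that nothing is lost by using it: in one dimension and under (A2), the Hopf threshold is unique in every medium if and only if $\gamma\le\gamma_*$.

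For the classical Gierer–Meinhardt and Gray–Scott models, this settles the uniqueness question in the singular limit. Theorem 4 proves Ni's conjecture for these models at all wavelengths. Theorems 3 and 5 show that neither statement extends to all exponents, even with constant coefficients.

Several questions remain. We have not classified the exponents outside (A2) and (A3), nor found all exponents for which Ni's conjecture holds. For several pulses in a nonuniform medium, the slope becomes a matrix, and Lemma 2 does not control the motion of its eigenvalues. Finally, whether the Hopf bifurcations are sub- or supercritical is a nonlinear question that the present method does not address.

## References

1. R. Bastiaansen, M. Chirilus-Bruckner, A. Doelman, *Pulse solutions for an extended Klausmeier model with spatially varying coefficients*, arXiv:1812.07804.
2. R. Bastiaansen, A. Doelman, *The dynamics of disappearing pulses in a singularly perturbed reaction–diffusion system with parameters that vary in time and space*, Physica D 388 (2019).
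3. Z. Chi, F. Kong, J. Wei, *A complete classification of the one-dimensional nonlocal eigenvalue problem*, arXiv:2611.23734.
4. A. Doelman, R. A. Gardner, T. J. Kaper, *Large stable pulse solutions in reaction-diffusion equations*, Indiana Univ. Math. J. 50 (2001).
5. A. Doelman, J. Rademacher, B. de Rijk, F. Veerman, *Destabilization mechanisms of periodic pulse patterns near a homoclinic limit*, SIAM J. Appl. Dyn. Syst. 17 (2018).
6. A. Doelman, J. Rademacher, S. van der Stelt, *Hopf dances near the tips of Busse balloons*, Discrete Contin. Dyn. Syst. Ser. S 5 (2012).
7. A. Gierer, H. Meinhardt, *A theory of biological pattern formation*, Kybernetik 12 (1972).
8. D. Gomez, L. Mei, J. Wei, *Hopf bifurcation from spike solutions for the weak coupling Gierer–Meinhardt system*, European J. Appl. Math. 32 (2021).
9. T. Kolokolnikov, M. J. Ward, J. Wei, *The existence and stability of spike equilibria in the one-dimensional Gray–Scott model: the low feed-rate regime*, Stud. Appl. Math. 115 (2005).
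10. M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).
11. Y. Nec, M. J. Ward, *An explicitly solvable nonlocal eigenvalue problem and the stability of a spike for a sub-diffusive reaction-diffusion system*, Math. Model. Nat. Phenom. 8 (2013).
12. W.-M. Ni, *Diffusion, cross-diffusion, and their spike-layer steady states*, Notices Amer. Math. Soc. 45 (1998).
13. W.-M. Ni, I. Takagi, E. Yanagida, *Stability of least energy patterns of the shadow system for an activator-inhibitor model*, Japan J. Indust. Appl. Math. 18 (2001).
14. H. van der Ploeg, A. Doelman, *Stability of spatially periodic pulse patterns in a class of singularly perturbed reaction-diffusion equations*, Indiana Univ. Math. J. 54 (2005).
15. R. L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.
16. J. C. Tzou, M. J. Ward, J. Wei, *Anomalous scaling of Hopf bifurcation thresholds for the stability of localized spot patterns for reaction-diffusion systems in two dimensions*, SIAM J. Appl. Dyn. Syst. 17 (2018).
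17. M. J. Ward, J. Wei, *Hopf bifurcations and oscillatory instabilities of spike solutions for the one-dimensional Gierer–Meinhardt model*, J. Nonlinear Sci. 13 (2003).
18. M. J. Ward, J. Wei, *Hopf bifurcation of spike solutions for the shadow Gierer–Meinhardt model*, European J. Appl. Math. 14 (2003).
19. J. Wei, M. Winter, *Spikes for the two-dimensional Gierer–Meinhardt system: the weak coupling case*, J. Nonlinear Sci. 11 (2001).
20. J. Wei, M. Winter, *Mathematical Aspects of Pattern Formation in Biological Systems*, Springer, 2014.
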